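\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\numberwithin{equation}{section}
\DeclareMathOperator*{\osc}{osc}
\newcommand{\ov}{\overline}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}

\title{Optimal boundary gradient estimates for the Monge-Amp\`ere equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract.}\quad
We find the optimal modulus of differentiability at the boundary for solutions of $\det D^2u=f$, with $f$ between two positive constants. On a uniformly convex domain, $C^{2,\alpha}$ data give the modulus $t^{\alpha/2}$. On a flat boundary, quadratically separating $C^{1,\alpha}$ data give $t^\alpha|\log t|^{1+\alpha}$ for every $\alpha\in(0,1]$. Separation of order $p\ge2$ suffices exactly when $(n-2)p<2(n-1)$, and we find the optimal modulus for each such $p$. The corresponding estimates up to the boundary are limited only by the interior exponent. We also give a criterion for global H\"older continuity of $\nabla u$ on convex domains of class $C^{1,\alpha}$.

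\section{Introduction}

Let $\Omega\subset\mathbb R^n$, $n\ge2$, be a bounded convex domain, and let $u\in C(\ov\Omega)$ be a convex Alexandrov solution of
\begin{equation}\label{MA}
\det D^2u=f\quad\text{in }\Omega,\qquad u=\varphi\quad\text{on }\partial\Omega,\qquad 0<\lambda\le f\le\Lambda .
\end{equation}
Our subject is the exact modulus of continuity of $\nabla u$ at the boundary.

By the work of Caffarelli \cite{C1,C2}, strictly convex solutions are locally $C^{1,\gamma}$ with $\gamma=\gamma(n,\Lambda/\lambda)$. Wang's examples \cite{W} show that $\gamma$ must be small when $\Lambda/\lambda$ is large. At a boundary point where $\varphi$ leaves the tangent plane of $u$ at an exactly quadratic rate, the localization theorem of Savin \cite{S1} describes the sections of $u$.

Savin and Zhang \cite{SZ} proved pointwise and global $C^{1,\beta}$ estimates, for some small $\beta>0$, in two further situations. In the first, $\Omega$ is uniformly convex and $\partial\Omega,\varphi\in C^{2,\alpha}$. In the second, the boundary is flat and $\varphi\in C^{1,\alpha}$ separates quadratically from its tangent planes. There they require $\alpha>\frac15$ for the pointwise estimate and $\alpha>\max\{\frac15,1-\frac2n\}$ for the estimate near the boundary. Caffarelli, Tang and Wang \cite{CTW} extended the first result to bounded doubling densities $f\ge0$, and proved an interior $C^{1,\beta}$ estimate for $C^{1,\alpha}$ data without strict convexity. Han, Liu and Zhou \cite{HLZ} treated planar domains whose curvature vanishes to finite order.

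We give the sharp form of the four theorems of \cite{SZ}, starting with uniformly convex domains.

\begin{thm}\label{I1}
Assume that $\Omega$ is uniformly convex at $0\in\partial\Omega$, and that $\partial\Omega$ and $\varphi$ are pointwise $C^{2,\alpha}$ at $0$, with $0<\alpha\le1$. Then $u$ is pointwise $C^{1,\alpha/2}$ at $0$. The exponent is optimal, even for $f\equiv1$.
\end{thm}

\begin{thm}\label{I2}
Let $\Omega$ be uniformly convex. If $\partial\Omega,\varphi\in C^{2,\alpha}$, then
$$u\in C^{1,\beta}(\ov\Omega),\qquad\beta=\min\{\alpha/2,\gamma\}.$$
If $\partial\Omega,\varphi\in C^2$, then $u\in C^1(\ov\Omega)$.
\end{thm}

In the flat case neither restriction on $\alpha$ is needed, and quadratic separation can be weakened. For $p\ge2$ set
$$\sigma=1+\frac{n(p-2)}2,\qquad p_n=\frac{2(n-1)}{n-2}\quad(p_2=\infty),$$
so that $\sigma<p$ if and only if $p<p_n$. For $0<\alpha\le1$ and $0<t\le1$ let
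\begin{equation}\label{om}
\omega_{p,\alpha}(t)=
\begin{cases}
t^\alpha\big(\log\frac et\big)^{1+\alpha},&p=2,\\[2pt]
t^{\delta},&2<p<p_n,
\end{cases}
\qquad\quad \delta=\frac{\alpha(p-\sigma)}{p-1+\alpha(\sigma-1)}.
\end{equation}

\begin{thm}\label{I3}
Let $\Omega=B_1^+$, $0<\alpha\le1$, $2\le p<p_n$, and assume
$$c|x'|^p\le\varphi(x',0)\le C|x'|^{1+\alpha}.$$
Then $u$ is differentiable at $0$ and
$$u(x)-\nabla u(0)\cdot x=O\big(|x|\,\omega_{p,\alpha}(|x|)\big).$$
For all $n,p,\alpha$ and $f$, this rate is attained for suitable $\varphi$. If $p\ge p_n$, then $u$ need not be Lipschitz.
\end{thm}

\begin{thm}\label{I4}
Let $\Omega,\alpha,p$ be as in Theorem \ref{I3}. Assume that $\varphi(\cdot,0)\in C^{1,\alpha}(B'_{3/4})$, and that it exceeds its tangent plane at each $x_0'\in B'_{3/4}$ by at least $c|x'-x_0'|^p$ in $B_1'$. Then, in a neighborhood of $\ov{B'_{1/2}}$ in $\ov\Omega$,
$$|\nabla u(x)-\nabla u(y)|\le C\big(\omega_{p,\alpha}(|x-y|)+|x-y|^\gamma\big).$$
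\end{thm}

Unlike in \cite{SZ}, $u$ is not assumed to be Lipschitz here. By Pogorelov's example it need not be strictly convex when $\alpha\le1-\frac2n$.

Our method also applies to rough boundaries, which may have both flat and curved parts.

\begin{thm}\label{I5}
Let $\partial\Omega\in C^{1,\alpha}$, and assume that $\varphi$ has a convex extension $\Phi\in C^{1,\alpha}(\ov\Omega)$ with $\det D^2\Phi\le f$. If $\Omega$ or $\Phi$ is uniformly convex, then
$$u\in C^{1,\beta}(\ov\Omega),\qquad\beta=\min\Big\{\frac{2\alpha}{2+n(1+\alpha)},\gamma\Big\}.$$
\end{thm}

One may take $\Phi=u$. Hence, on a uniformly convex domain with H\"older continuous normal, $\nabla u$ is globally H\"older continuous if and only if such a $\Phi$ exists for some $\alpha>0$. We do not claim that the exponent in Theorem \ref{I5} is optimal.

The main tool is a one-sided localization estimate, Proposition \ref{loc}. It bounds the height and the tilt of boundary sections using only a lower bound on the boundary data. For $p=2$ the tilt at height $h$ is $O(|\log h|)$, as in \cite{S1}, where two-sided bounds are assumed. The barriers of Han and Huang \cite{HH} for the obstacle problem have the same scaling $x_n\sim|x'|^\sigma$ as our sections, but for $p=2$ their sharp bound is of order $|\log h|^{n/2}$. To reach the first power we use $f\ge\lambda$, and apply Alexandrov's estimate on thin slabs of sections, in the spirit of \cite{C1}. As in \cite{S2,SZ}, we pass to global estimates through maximal interior sections; Lemma \ref{glob} does this without loss in the exponent.

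Section \ref{s2} fixes notation and states quantitative versions of the five theorems. Section \ref{s3} contains the localization estimate. The theorems are proved in Sections \ref{s4}--\ref{s8}, and the examples showing optimality are at the ends of Sections \ref{s5} and \ref{s6}.

\section{Statement of main results}\label{s2}

We write $x=(x',x_n)$, and $B_r'$ for balls in $\{x_n=0\}$. The symbol $l_y$ stands for an affine function with $l_y\le u$ in $\ov\Omega$ and $l_y(y)=u(y)$. We use the comparison principle and the following two standard lemmas.

\begin{lem}[see \cite{G}]\label{vol}
Let $u$ solve \eqref{MA} and let $\ell$ be affine.

(a) If $0\le u-\ell\le h$ on a convex set $K\subset\ov\Omega$, then $\lambda|K|^2\le C(n)h^n$.

(b) If $W=\{x\in\ov\Omega:u<\ell\}$ does not meet $\partial\Omega$, then $(\ell-u)^n\le C(n)\Lambda|W|^2$ in $W$.
\end{lem}

\begin{lem}[\cite{C1,C2}, see also \cite{G}]\label{caf}
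Let $y\in\Omega$, $H=\min_{\partial\Omega}(u-l_y)$ and $S=\{x\in\ov\Omega:u\le l_y+H\}$. If $H=0$, all extreme points of $S$ lie on $\partial\Omega$. If $H>0$, then for $x\in S$ and $0\le t\le1$,
\begin{equation}\label{int}
y+c_*(y-x)\in S,\qquad (u-l_y)(y+t(x-y))\le C_*t^{1+\gamma}H .
\end{equation}
The positive constants $c_*\le\frac1{n+1}$, $C_*$ and $\gamma\le1$ depend only on $n$ and $\Lambda/\lambda$.
\end{lem}

Throughout, $\gamma$ is any exponent for which \eqref{int} holds, $0<\alpha\le1$, $2\le p<p_n$ and $M\ge1$. Unless stated otherwise, positive constants $c,C,c_i,C_i$ depend only on $n,p,\alpha,M,C_*$ and upper bounds for $\Lambda$ and $\Lambda/\lambda$. We extend every modulus $\omega$ by $\omega(t)=1$ for $t\ge1$, and put
$$\omega^\sharp(t)=\sup_{\rho\ge t}\,(t/\rho)^\gamma\omega(\rho).$$
Then $\omega^\sharp(t)\to0$ as $t\to0$. If $\omega$ is a power or $\omega=\omega_{2,\alpha}$, then $\omega^\sharp(t)=O(\omega(t)+t^\gamma)$.

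In the first two theorems $\zeta$ is any continuous, concave, nondecreasing function with $\zeta(0)=0$, $\zeta(1)=1$, and $\omega(t)=\zeta(\sqrt t)$. The H\"older case is $\zeta(t)=t^\alpha$.

\begin{thm}\label{T1}
Assume $B_{1/M}(e_n/M)\subset\Omega\subset B_M(Me_n)$, $|\varphi|\le M$, and
$$|x_n-Q_1(x')|+|\varphi(x)-Q_2(x')|\le M|x'|^2\zeta(|x'|)\quad\text{on }\partial\Omega\cap B_{1/M},$$
where $Q_1,Q_2$ are quadratic polynomials with coefficients bounded by $M$. Then there is $l_0$ such that
$$0\le u-l_0\le C|x|\,\omega(|x|)\quad\text{in }\ov\Omega.$$
\end{thm}

\begin{thm}\label{T2}
If the hypotheses of Theorem \ref{T1} hold at each point of $\partial\Omega$, after a rigid motion, then
$$|\nabla u(x)-\nabla u(y)|\le C\omega^\sharp(|x-y|)\quad\text{for }x,y\in\ov\Omega.$$
\end{thm}

\begin{thm}\label{T3}
Assume $\Omega=B_1^+$, $|\varphi|\le M$, and
\begin{equation}\label{flat}
\varphi\ge M^{-1}|x'|^p-Mx_n\quad\text{on }\partial B_1^+,\qquad \varphi\le M|x'|^{1+\alpha}\quad\text{on }B_1'.
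\end{equation}
Then there is $l_0$ such that $0\le u-l_0\le C|x|\,\omega_{p,\alpha}(|x|)$ in $\ov\Omega$.
\end{thm}

\begin{thm}\label{T4}
Assume $\Omega=B_1^+$ and $|\varphi|\le M$. Suppose that for each $x_0\in\ov{B'_{2/3}}$ there is an affine function $\ell(x')$, $|\nabla\ell|\le M$, such that \eqref{flat} holds with $\varphi-\ell$ and $|x'-x_0'|$ in place of $\varphi$ and $|x'|$. Then
$$|\nabla u(x)-\nabla u(y)|\le C\omega_{p,\alpha}^\sharp(|x-y|)\quad\text{for }x,y\in\ov{B'_{1/2}}\times[0,c].$$
\end{thm}

If the lower bound in \eqref{flat} holds on $B_1'$, then by uniform continuity of $\varphi$ it holds on all of $\partial B_1^+$ with a larger $M$, uniformly in $x_0$. So these statements imply the estimates in Theorems \ref{I3} and \ref{I4}.

\begin{thm}\label{T5}
Let $\partial\Omega\in C^{1,\alpha}$, with inner normal $\nu$. Let $\Phi\in C^{1,\alpha}(\ov\Omega)$ be convex, with $u\le\Phi$ in $\Omega$ and $u=\Phi$ on $\partial\Omega$. Assume that for all $x,x_0\in\partial\Omega$,
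\begin{equation}\label{sep}
\Phi(x)-\Phi(x_0)-\nabla\Phi(x_0)\cdot(x-x_0)+\nu(x_0)\cdot(x-x_0)\ge M^{-1}|x-x_0|^p .
\end{equation}
Then $[\nabla u]_{C^\beta(\ov\Omega)}\le C$, where
$$\beta=\min\{\delta_*,\gamma\},\qquad\delta_*=\frac{\alpha}{1+N(1+\alpha)},\qquad N=\frac{n(p-1)}{2(p-\sigma)},$$
and $C$ depends also on $\Omega$ and $\|\Phi\|_{C^{1,\alpha}}$. If $\Phi\equiv0$, then $\nabla u$ has the modulus $C\omega_{p,\alpha}^\sharp$, with $C$ depending on $\lambda$ as well.
\end{thm}

\section{A one-sided localization estimate}\label{s3}

In this section $D\subset\{0<x_n<1\}$ is a bounded convex domain with $0\in\partial D$, and $u$ solves \eqref{MA} in $D$ with $u\ge0$, $u(0)=0$. Set $G=\partial D\cap\{x_n<1\}$ and
$$S_h=\{x\in\ov D:u<h\},\qquad b(h)=\sup_{S_h}x_n,\qquad s(h)=\frac h{b(h)},\qquad u^*(q)=\max_{\ov D}\,(q\cdot x-u).$$
The function $b$ is nondecreasing, and by convexity so is $s$. Let $L(r)=\log(e/r)$ if $p=2$, and $L(r)=r^{1-\sigma}$ if $p>2$. We note the identity
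\begin{equation}\label{id}
np=2(n-1+\sigma).
\end{equation}

\begin{prop}\label{loc}
Assume
\begin{equation}\label{H}
\inf_D\frac u{x_n}=0,\qquad Mu\ge|x'|^p+x_n\ \text{ on }G,\qquad S_1\subset\{|x'|\le M\}.
\end{equation}
Then for $0<r\le1$,
$$b(r^p)\ge cr^\sigma,\qquad S_{r^p}\subset\{|x'|\le C(r+L(r)x_n)\}.$$
In particular, there is a point $z\in\ov D$ with
\begin{equation}\label{ray}
z_n=cr^\sigma,\qquad u(z)\le r^p,\qquad|z'|\le CL(r)z_n .
\end{equation}
\end{prop}

We first show that a narrow section must be tall, by a barrier argument modeled on \cite{S1,SZ}.

\begin{lem}\label{bar}
There is a convex function $w$ on $\{|x'|\le1,\ |x_n|\le1\}$ with
$$\det D^2w\ge1,\qquad c|x'|^p\le w\le C\big(|x'|^p+|x_n|^{p/\sigma}\big).$$
\end{lem}

\begin{proof}
The convex function $w_0=(\sqrt{|x|^2+3}-2)^+\le|x|$ vanishes in $B_1$ and has positive definite Hessian outside $\ov B_1$. Let
$$w(x)=\sum_{j\ge0}2^{-jp}w_0(2^jx',2^{j\sigma}x_n),\qquad\rho=\max\{|x'|,|x_n|^{1/\sigma}\}.$$
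Only terms with $2^{-j}\le2\rho$ are nonzero, and the $j$th term is at most $2^{-j(p-1)}\rho+2^{-j(p-\sigma)}\rho^\sigma$. Since $p>\sigma\ge1$, we get $w\le C\rho^p$. For $0<\rho\le1$, the term with $2\le2^j\rho<4$ is at least $c\rho^p$, and by \eqref{id} its Hessian determinant is at least $c$. The other terms are convex, so a multiple of $w$ has the required properties.
\end{proof}

\begin{lem}\label{tall}
Assume \eqref{H}. Let $0<r\le1$ and $K\ge1$. If $S_{r^p}\subset\{|x'-\xi x_n|\le Kr\}$ for some $\xi\in\mathbb R^{n-1}$ with $|\xi|\le Kr^{1-p}$, then $b(r^p)\ge c(K)r^\sigma$.
\end{lem}

\begin{proof}
Let $h=r^p$, and suppose $b(h)\le\eta r^\sigma$, where $0<\eta<a<1$ and $\eta^{p/\sigma-1}\le a^{p/\sigma}$. In $\ov S_h$ consider
$$v=\epsilon x_n+c_0h\,w\Big(\frac{x'-\xi x_n}{Kr},\frac{x_n}{ar^\sigma}\Big)\le\epsilon+Cc_0h .$$
On $G\cap\ov S_h$ we have $x_n\le Mh$, hence $|\xi x_n/K|^p\le Cx_n$, and therefore
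$$v\le\epsilon x_n+Cc_0(|x'|^p+x_n).$$
Since $b(h)<1$, we have $\partial S_h\subset G\cup\{u=h\}$. Thus $v\le u$ on $\partial S_h$ for a small constant $c_0$ and all small $\epsilon>0$. By \eqref{id}, $\det D^2v\ge c_0^nK^{2-2n}a^{-2}\ge\Lambda$ if $a=a(K)$ is small. Then $u\ge v\ge\epsilon x_n$ in $S_h$, while $u\ge h\ge\epsilon x_n$ outside $S_h$. This contradicts \eqref{H}.
\end{proof}

The next two lemmas do not use \eqref{H}. Their constants $C_0,C_1$ depend only on $n$ and $\Lambda/\lambda$.

\begin{lem}\label{slab}
Let $\ell$ be affine, and suppose that $W=\{x\in\ov D:u<\ell\}$ is contained in $S_k\setminus\partial D$. If $\osc_Wz\le\eta\osc_{S_k}z$ for some nonzero linear function $z$, then $\ell-u\le C_0\eta^{2/n}k$ in $\ov D$.
\end{lem}

\begin{proof}
Let $|\nabla z|=1$. By convexity, each slice $S_k\cap\{z=t\}$ has area at most $n|S_k|/\osc_{S_k}z$. Hence $|W|\le n\eta|S_k|$, and we apply both parts of Lemma \ref{vol}.
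\end{proof}

Now we pass from a plane below $u$ at one scale to a plane below $u$ at the next. In general this costs a multiple of $s(h)$ in the normal slope. If the plane oscillates strongly on a section, we gain normal slope instead.

\begin{lem}\label{tilt}
Let $u^*(q)\le4h$ and $\tilde q=\frac12q+\tau e_n$, and assume $\tilde q\cdot x-\frac h2\le u$ on $G$. Then $u^*(\tilde q)\le h$ in each of the following cases:

(a) $\tau\le-C_1s(h)$;

(b) for some $k\ge8h$ we have $b(k)<1$, $\ 0\le\tau\le\frac14s(k)$, and $\osc_{S_k}q\cdot x\ge C_1(k/h)^{n/2}k$.
\end{lem}

\begin{proof}
Let $\ell=\tilde q\cdot x-h/2$ and $W=\{u<\ell\}$. Then $W\cap G=\emptyset$, and we must show $\ell-u\le h/2$. In $\ov D$ we have
\begin{equation}\label{qq}
\tilde q\cdot x\le\tfrac12u+2h+\tau x_n .
\end{equation}

(a) In $W$, \eqref{qq} gives $u/2+|\tau|x_n<2h$. So $W\subset S_{4h}\cap\{x_n<2b(h)/C_1\}$, and $W$ misses $\partial D$ if $C_1\ge2$. Lemma \ref{slab} with $z=x_n$ gives $\ell-u\le4C_0(2/C_1)^{2/n}h\le h/2$ for large $C_1$.

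(b) By \eqref{qq}, $\tilde q\cdot x\le k$ on $\ov S_k=\{u\le k\}$. If $u(x)\ge k$, choose $t\in(0,1]$ with $u(tx)=k$. Then $t\tilde q\cdot x\le k\le tu(x)$, so $x\notin W$. Hence $W\subset S_k\setminus\partial D$, and $0<\tilde q\cdot x\le k$ in $W$. On the other hand,
$$\osc_{S_k}\tilde q\cdot x\ge\tfrac12\osc_{S_k}q\cdot x-\tfrac14k\ge\tfrac14C_1(k/h)^{n/2}k .$$
Lemma \ref{slab} with $z=\tilde q\cdot x$ gives $\ell-u\le C_0(4/C_1)^{2/n}h\le h/2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{loc}]
For $j\ge0$ let
\begin{equation}\label{sc}
P_j=2^{-j},\qquad r_j=P_j^{1/(p-1)},\qquad h_j=r_j^p=P_jr_j ,
\end{equation}
so that $h_{j}\le4h_{j+1}$. Put
$$s_j=s(h_j),\qquad B_j=\frac{r_j^\sigma}{b(h_j)}=\frac{s_j}{r_j^{p-\sigma}},\qquad\bar B_j=\max_{i\le j}B_i .$$
Lemma \ref{tall} with $r=1$ gives $1\le B_0=s_0\le C$. In particular $s_j\le C$.

\step{Step 1. Reduction to a bound for $B_j$.}
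Fix a unit vector $e\perp e_n$ and let $c_1=1/(2M)$. Since $P_j|x'|\le h_j+|x'|^p$, \eqref{H} gives
\begin{equation}\label{bc}
(c_1P_je-ae_n)\cdot x-\tfrac12h_j\le u\quad\text{on }G,\qquad\text{whenever }a\ge-1/M .
\end{equation}
By \eqref{H} and convexity, $|x'|\le M\max\{1,u\}$, so $u^*(c_1e)\le1$. Let $a_0=0$ and $a_j=\frac12a_{j-1}+C_1s_j$. Lemma \ref{tilt}(a) and induction yield $u^*(c_1P_je-a_je_n)\le h_j$. Dividing by $P_j$ and varying $e$, we find
\begin{equation}\label{cone}
c_1|x'|\le2r_j+C_1x_n\sum_{i=1}^jB_ir_i^{1-\sigma}\quad\text{in }S_{h_j}.
\end{equation}
Since $\sum_{i\le j}r_i^{1-\sigma}\le CL(r_j)$ and $r_j\le2r_{j+1}$, the proposition follows once $B_j\le C$ for all $j$. It suffices to prove this for those $j$ with $B_j=\bar B_j$.

\step{Step 2. The case $p>2$.}
If $B_j=\bar B_j$, the sum in \eqref{cone} is at most $CB_jr_j^{1-\sigma}$. As $x_n\le r_j^\sigma/B_j$ in $S_{h_j}$, we get $S_{h_j}\subset\{|x'|\le Cr_j\}$. Lemma \ref{tall} gives $B_j\le C$.

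\step{Step 3. The case $p=2$.}
Now $r_j=2^{-j}$ and $B_j=2^js_j$, and Step 2 would lose a factor $j$. Instead we follow the directions $\pm e$ together. We construct numbers $a_j^\pm\in[-1/M,C]$, with $a_0^\pm=0$, such that the vectors $q_j^\pm=\pm c_12^{-j}e-a_j^\pm e_n$ satisfy
\begin{equation}\label{ap}
u^*(q_j^\pm)\le h_j,\qquad A_j:=2^j(a_j^++a_j^-)\le C\bar B_j .
\end{equation}
Let $c_2=1/(4Ms_0)$, let $m\ge2$ be the least integer with $c_22^m\ge C_1$, and let $C_2=2^{m(n+1)}C_1$. Once $a_{j-1}^\pm$ are defined, call $j$ \emph{wide} if
$$j\ge m,\qquad b(h_{j-m})<1,\qquad A_{j-1}\ge C_2B_{j-m}.$$

If $j$ is not wide, set $a_j^\pm=\frac12a_{j-1}^\pm+C_1s_j$. Then $A_j=A_{j-1}+2C_1B_j$.

If $j$ is wide, let $k=h_{j-m}=4^mh_j$. Then
$$\osc_{S_k}\,(q_{j-1}^++q_{j-1}^-)\cdot x=2^{1-j}A_{j-1}b(k)\ge2^{1-m}C_2k=2C_1(k/h_j)^{n/2}k .$$
So one of $q_{j-1}^\pm$ satisfies the oscillation condition in Lemma \ref{tilt}(b). For that sign set $a_j^\pm=\frac12a_{j-1}^\pm-c_2s_{j-m}$, and for the other sign use the previous rule. Then
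\begin{equation}\label{tel}
A_j=A_{j-1}+C_1B_j-c_22^mB_{j-m}\le A_{j-1}+C_1(B_j-B_{j-m}).
\end{equation}
In both cases $-1/M\le a_j^\pm\le2C_1s_0$, and $u^*(q_j^\pm)\le h_j$ by \eqref{bc} and Lemma \ref{tilt}.

To bound $A_j$, note that always $A_j\le2C_1\sum_{i=1}^jB_i$. Suppose first that $j$ is not wide. If $j<m$ or $A_{j-1}<C_2B_{j-m}$, then clearly $A_j\le C\bar B_j$. If $b(h_{j-m})=1$, then $B_i=2^{-i}$ for $i\le j-m$, so $A_j\le2C_1(1+m\bar B_j)\le C\bar B_j$. Suppose next that $j$ is wide, and let $i<j$ be the last index that is not wide. The sum of \eqref{tel} from $i+1$ to $j$ telescopes, and gives
$$A_j\le A_i+C_1m\bar B_j\le C\bar B_j .$$
This proves \eqref{ap}.

Let $\xi_e=2^{j-1}(a_j^+-a_j^-)/c_1$. Then $|\xi_e|\le C/r_j$, and by \eqref{ap},
$$c_1|x\cdot e-\xi_ex_n|\le2r_j+\tfrac12A_jx_n\le Cr_j\bar B_j/B_j\quad\text{in }S_{h_j}.$$
If $B_j=\bar B_j$, we use this for $e=e_1,\dots,e_{n-1}$, and Lemma \ref{tall} gives $B_j\le C$.
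\end{proof}

To turn \eqref{ray} into an upper bound we only need convexity. For a convex domain in $\{x_n>0\}$, let $(x',g(x'))$ be the lowest point of its closure over $x'$. Consider the condition
\begin{equation}\label{up}
g(x')\text{ is defined and }\ u(x',g(x'))\le M|x'|^{1+\alpha}\quad\text{for }|x'|\le1/M .
\end{equation}

\begin{lem}\label{mid}
Let $u\ge0$ be convex on the closure of such a domain, with $u(0)=0$, and assume \eqref{up}. Suppose $z_n>0$, $u(z)\le\tau z_n$ and $|z'|\le Az_n$, with $A\ge1$. Then
$$u(x)\le\tau|x|+C(A|x|)^{1+\alpha}\qquad\text{if }|x|\le\min\{z_n/2,\,1/(4MA)\}.$$
\end{lem}

\begin{proof}
The point $y=2|x|z/z_n$ satisfies $u(y)\le2\tau|x|$. Let $\bar y$ be the point of the graph of $g$ over $2x'-y'$, so that $|\bar y'|\le4A|x|$. The midpoint of $y$ and $\bar y$ lies over $x'$ at height at least $|x|$. Hence $x$ lies between this midpoint and $(x',g(x'))$, and the bound follows by convexity.
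\end{proof}

\begin{cor}\label{pt}
If \eqref{H} and \eqref{up} hold, then $u(x)\le C|x|\,\omega_{p,\alpha}(|x|)$ for $|x|\le c$.
\end{cor}

\begin{proof}
Since $r^\sigma L(r)\le1$, Lemma \ref{mid} and \eqref{ray} give
$$u(x)\le Cr^{p-\sigma}|x|+C(L(r)|x|)^{1+\alpha}\qquad\text{if }|x|\le cr^\sigma,\ 0<r\le1 .$$
For $p=2$ choose $r$ with $|x|=cr$. For $p>2$ choose $r$ with $|x|=cr^{\sigma-1+(p-1)/\alpha}$, which is at most $cr^\sigma$. Both terms are then bounded by $Cr^{p-\sigma}|x|\le C|x|^{1+\delta}$.
\end{proof}

\section{Proof of Theorem \ref{T1}}\label{s4}

Let $\psi(t)=t\omega(t)$. Since $\zeta$ is concave, $\omega(t)/\sqrt t$ is nonincreasing. The two balls give
\begin{equation}\label{balls}
|x|^2\le2Mx_n\ \text{ in }\ov\Omega,\qquad x_n\le M|x'|^2\ \text{ on }\partial\Omega\cap\{x_n\le1/M\}.
\end{equation}
After subtracting the affine part of $Q_2$ we have $|\varphi|\le Cx_n$, and $\Lambda^{1/n}|x|^2-Cx_n$ is a lower barrier. So $\inf u/x_n$ is bounded. Subtracting this multiple of $x_n$, we may assume $u\ge0=u(0)$ and $\inf u/x_n=0$. After a rotation in $x'$,
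\begin{equation}\label{Q}
|u-Q(x')|\le C\psi(x_n)\ \text{ on }\partial\Omega,\qquad Q=\sum_{i<n}\kappa_ix_i^2,\quad 0\le\kappa_1\le\dots\le\kappa_{n-1}\le C.
\end{equation}
In particular \eqref{up} holds with $\alpha=1$. By Lemma \ref{mid} with $z=2|x|e_n$, it suffices to prove
\begin{equation}\label{axis}
u(te_n)\le C\psi(t)\qquad\text{for }0<t\le\bar t,
\end{equation}
where $\bar t$ is a small constant.

\step{Step 1. Large scales.}
By \eqref{balls}, the lowest boundary points over $\pm\sqrt{2Mt}\,e_1$ have heights in $[t,Ct]$. Convexity and \eqref{Q} give
$$u(te_n)\le C(\kappa_1t+\psi(t))\qquad\text{for }t\le\bar t.$$
If $\kappa_1=0$ we are done. Otherwise define $t_0>0$ by $\omega(t_0)=c_0\kappa_1$. We take the constant $c_0\le1/(2M)$ so small that $t_0\le(c_0\kappa_1)^2\le\bar t$ and, by \eqref{balls} and \eqref{Q},
\begin{equation}\label{Q2}
\tfrac12Q\le u\le2Q\quad\text{on }\partial\Omega\cap\{x_n\le t_0\}.
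\end{equation}
Then \eqref{axis} holds for $t_0\le t\le\bar t$. In the notation of Section \ref{s3}, with $D=\Omega\cap\{x_n<1\}$, it follows that
\begin{equation}\label{sl}
s(\psi(t))\le C\omega(t)\qquad\text{for }t_0\le t\le\bar t.
\end{equation}

\step{Step 2.} Let $h_0=\psi(t_0)$. We claim that
\begin{equation}\label{bdd}
Q(x')\le Ch_0\quad\text{in }S_{h_0}\cap\{x_n\le t_0\}.
\end{equation}
Define $h_j=4^jh_0=\psi(t_j)$, and let $J$ be the last index with $t_J\le\bar t$. Then $\omega(t_J)\ge c$. Since $\omega^3/\psi$ is nonincreasing, $\omega(t_{j+1})\le4^{1/3}\omega(t_j)$. For $\xi=\pm\sqrt{\kappa_i}\,e_i$ set
$$q_j=c_1\sqrt{h_j}\,\xi-A\omega(t_j)e_n .$$
On $\partial\Omega$ we have $(\xi\cdot x)^2\le u+C\psi(x_n)\le u+Ch_j(1+x_n/t_j)^2$, and so
$$\sqrt{h_j}\,\xi\cdot x\le u+Ch_j+C\omega(t_j)x_n .$$
Hence $q_j\cdot x-h_j/2\le u$ on $\partial\Omega$ if $c_1$ is small and $A\ge1$.

Since $|\xi\cdot x|\le C\sqrt{x_n}$ in $\Omega$, we have $u^*(q_J)\le h_J$ for a large constant $A$. For $j<J$ and large $A$, \eqref{sl} shows that $q_j=\frac12q_{j+1}+\tau e_n$ with
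$$\tau\le-A\big(1-\tfrac12 4^{1/3}\big)\omega(t_j)\le-C_1s(h_j).$$
Applying Lemma \ref{tilt}(a) repeatedly, we reach $u^*(q_0)\le h_0$. In $S_{h_0}\cap\{x_n\le t_0\}$ this gives $c_1\xi\cdot x\le(2+A)\sqrt{h_0}$, which proves \eqref{bdd}.

\step{Step 3. Small scales.}
Rescale $\Omega\cap\{x_n<t_0\}$ by
$$y_i=x_i\sqrt{\kappa_i/h_0}\quad(i<n),\qquad y_n=x_n/t_0,\qquad v(y)=u(x)/h_0 .$$
Then $|x'|^2\le c_0t_0|y'|^2$. By \eqref{balls} and \eqref{Q2}, the lower boundary of the new domain is defined over $|y'|\le1$, and
$$y_n\le\tfrac12|y'|^2\le v\le2|y'|^2\quad\text{at all boundary points with }y_n<1 .$$
Together with \eqref{bdd}, this gives \eqref{H} and \eqref{up} for $v$, with $p=2$ and $\alpha=1$.

Moreover $a\lambda\le\det D^2v\le a\Lambda$ for some number $a>0$. By Step 1, $v(e_n)\le C$. So $v\le C$ on the convex hull of $e_n$ and the lower boundary over $|y'|\le1$, which has volume at least $c$. Lemma \ref{vol}(a) gives $a\lambda\le C$, and hence $a\Lambda\le C$. Corollary \ref{pt} now yields
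$$v(te_n)\le Ct^2\big(\log\tfrac et\big)^2\le Ct^{3/2}\qquad\text{for }t\le1 .$$
Therefore $u(te_n)\le C\psi(t_0)(t/t_0)^{3/2}\le C\psi(t)$ for $t\le t_0$. This completes the proof of \eqref{axis}. \qed

\section{Proof of Theorem \ref{T2}}\label{s5}

Let $y\in\Omega$, and let $l_y$, $H$, $S$ be as in Lemma \ref{caf}. We call $x_0\in S\cap\partial\Omega$ a \emph{contact point} of $l_y$ if
$$y^+:=y+c_*(y-x_0)\in S .$$
Contact points always exist. If $H>0$, every point of $S\cap\partial\Omega$ is one. If $H=0$, then $y$ is a convex combination of at most $n+1$ points of $S\cap\partial\Omega$, and we take one with weight at least $\frac1{n+1}$.

In the next lemma $\omega$ is any of the moduli in Section \ref{s2}. For all of them $t\omega(t)$ is increasing and $\omega(t)/t$ is nonincreasing.

\begin{lem}\label{glob}
Let $B_{1/M}(\bar x)\subset\Omega\subset B_{2M}(\bar x)$, and let $Y\subset\Omega$ be open and convex. Suppose that every $l_y$ with $y\in Y$ has a contact point $x_0$ at which $\partial\Omega$ is differentiable and, for some $l_{x_0}$,
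$$0\le u-l_{x_0}\le M|x-x_0|\,\omega(|x-x_0|)\quad\text{in }\ov\Omega .$$
Then $u\in C^1(\ov Y)$, and $\nabla u$ has modulus of continuity $C\omega^\sharp$ in $\ov Y$.
\end{lem}

\begin{proof}
Fix $y\in Y$ and $l_y$. For $0\le t\le1$ let
$$F(t)=\max_{x\in\ov\Omega}\,(u-l_y)(y+t(x-y)),\qquad\Psi(t)=t\omega^\sharp(t).$$
Then $F$ is convex with $F(0)=0$, and $\Psi(t)/t^{1+\gamma}$ is nonincreasing.

\step{Step 1.} We show that $F\le H+C\Psi$. Assume $x_0=0$ and $\Omega\subset\{x_n>0\}$. The function $l_y+H-l_0$ is linear, and on $\partial\Omega$ it is at most $u-l_0=o(|x|)$. So it is a multiple of $x_n$. It is nonnegative at $y$, hence in $\Omega$. Thus
$$u-l_y\le H+u-l_0\quad\text{in }\ov\Omega .$$
For $x\in\ov\Omega$ write
$$y+t(x-y)=\frac{1-t}{1+c_*}\,y^++\frac{c_*+t}{1+c_*}\,t'x,\qquad t'=\frac{(1+c_*)t}{c_*+t}\le\min\{1,Ct\}.$$
Since $(u-l_y)(y^+)\le H$, convexity gives $F(t)\le H+Ct\omega(t)$.

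\step{Step 2.} We show that $F\le C\Psi$. By Step 1 we may assume $\Psi(t)<H$. We have $\Psi(1)=1$, and $H\le C$ by Lemma \ref{vol}(b). So there is $t_0\in[t,1]$ with $\Psi(t_0)\le H\le C\Psi(t_0)$. Then $F(t_0)\le CH$, and by convexity $F(ct_0)\le H$. This means $y+ct_0(\ov\Omega-y)\subset S$. Using \eqref{int} if $t\le ct_0$, and $F(t)\le CH$ otherwise, we get
$$F(t)\le C(t/t_0)^{1+\gamma}H\le C(t/t_0)^{1+\gamma}\Psi(t_0)\le C\Psi(t).$$

\step{Step 3.} Let $y_1,y_2\in Y$ with $|y_1-y_2|\le d$, where $0<d\le1/(2M)$, and let $t=2Md$. The two balls $(1-t)y_i+tB_{1/M}(\bar x)$ contain a common ball of radius $d$. On it, $|l_{y_1}-l_{y_2}|\le C\Psi(t)$ by Step 2. Hence
$$|\nabla l_{y_1}-\nabla l_{y_2}|\le C\omega^\sharp(d).$$
Taking $y_1=y_2$ and $d\to0$ shows that $u$ is differentiable in $Y$. The estimate follows for nearby points, and for distant points by subdividing the segment between them.
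\end{proof}

Theorem \ref{T2} follows from Theorem \ref{T1} and Lemma \ref{glob} with $Y=\Omega$. \qed

\step{Example.}
The following variant of the example in \cite{SZ} shows that Theorem \ref{T1} is optimal for every $\zeta$. Let $\Omega=B_1(e_n)$, $f\equiv1$, $x''=(x_2,\dots,x_{n-1})$ and $I(t)=\int_0^t\omega$, so that $\frac23t\omega(t)\le I(t)\le t\omega(t)$. Set
$$\varphi=I(x_n)+6x_n^{3/2}+|x''|^2,\qquad v=I(x_n)+4x_n^{3/2}+x_1^2x_n^{1/2}+|x''|^2 .$$
The data satisfy the hypotheses of Theorem \ref{T1}. If $\zeta(t)=t^\alpha$ they are globally $C^{2,\alpha}$, since $2x_n=|x|^2$ on $\partial\Omega$.

In the variables $(x_1,x_n)$, the function $4x_n^{3/2}+x_1^2x_n^{1/2}$ has Hessian determinant $6-\frac32x_1^2/x_n\ge3$ in $\Omega$. So $v$ is a convex subsolution, and $v\le\varphi$. Since $\varphi$ does not depend on $x_1$, convexity gives $u\le\varphi$ in $\Omega$. From $v\le u\le\varphi$ we obtain $\nabla u(0)=0$ and $u(te_n)\ge\frac23t\omega(t)$.

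\section{Proof of Theorem \ref{T3}}\label{s6}

\begin{lem}\label{lip}
If $\Omega\subset B_M\cap\{x_n>0\}$ and $\varphi\ge M^{-1}|x'|^p-Mx_n$ on $\partial\Omega$, then $u\ge c|x'|^p-Cx_n$ in $\Omega$.
\end{lem}

\begin{proof}
By Lemma \ref{vol}(b), $u\ge-C$. So it suffices to work in $\Omega\cap\{x_n<a\}$ for a small constant $a$. With $w$ from Lemma \ref{bar}, let
$$v=c_0w(x'/M,x_n/a)-C'x_n\le Cc_0(|x'|^p+x_n/a)-C'x_n .$$
Choose $c_0$ with $Cc_0\le1/M$, then $a$ so that $\det D^2v\ge\Lambda$, and then $C'$ so that $v\le u$ on the boundary of $\Omega\cap\{x_n<a\}$. The comparison principle gives the result.
\end{proof}

Assume the hypotheses of Theorem \ref{T3}. By Lemma \ref{lip}, the number $\inf u/x_n$ is bounded. Let $l_0$ be this multiple of $x_n$. For a small constant $\rho$, \eqref{flat} gives $u-l_0\ge c$ on $\partial B_1\cap\{0\le x_n\le\rho\}$. Hence the function $(u-l_0)(x',\rho x_n)$, restricted to $\{x_n<1\}$, satisfies \eqref{H} and \eqref{up}. Corollary \ref{pt} gives the estimate for $|x|\le c$. For $|x|\ge c$ it holds because $u-l_0\le C$. \qed

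\medskip
We turn to optimality. The data below are convex, so the Dirichlet problem in $B_1^+$ is solvable for every $f$ as in \eqref{MA}; see \cite{Ha}. The data in (a) satisfy the hypotheses of both Theorem \ref{I3} and Theorem \ref{I4}. For results related to (b), with zero boundary data, see \cite{N}.

\begin{prop}\label{sharp}
Let $u$ solve \eqref{MA} in $B_1^+$.

(a) Let $2\le p<p_n$ and $\varphi(x',0)=|x'|^p+K(x_1^+)^{1+\alpha}$, with $K\ge K_0(n,p,\Lambda/\lambda)$. Then
$$\liminf_{t\to0}\frac{(u-l_0)(te_n)}{t\,\omega_{p,\alpha}(t)}>0 .$$

(b) If $n\ge3$, $p\ge p_n$ and $\varphi(x',0)=|x'|^p$, then $u$ has no supporting plane at $0$.
\end{prop}

\begin{proof}
In this proof $c$ and $C$ may depend on $u$. A supporting plane at $0$ must be a multiple of $x_n$. If there is one, subtract the largest, so that $\inf u/x_n=0$. For $k\le1$, the set $\ov S_k$ contains the half disc $B'_{k^{1/p}}\cap\{x_1\le0\}$. By Lemma \ref{vol}(a) and \eqref{id},
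\begin{equation}\label{half}
b(k)\le Ck^{\sigma/p},\qquad\osc_{S_k}q\cdot x\ge(q\cdot e_1)\,k^{1/p}\quad\text{for all }q .
\end{equation}
If $p\ge p_n$, then $\sigma\ge p$, so $b(k)\le Ck$ and $u\ge cx_n$. This contradiction proves (b).

For (a), rescale $x_n$ as in the proof of Theorem \ref{T3}. Then \eqref{H} holds, and $u\ge c$ on the curved part of $G$. By \eqref{half} and Proposition \ref{loc}, $s(k)$ is comparable to $k^{1-\sigma/p}$, and $b(k)<1$ for small $k$.

Let $T\ge1$ be a large constant depending only on $n,p,\Lambda/\lambda$, and let $K_0=2T^2$. With the notation \eqref{sc}, put
$$q_j=TP_je_1+a_je_n,\qquad\mu_j=P_j^{1+1/\alpha}\le h_j .$$
For $P>0$ we have $Px_1-K(x_1^+)^{1+\alpha}\le K^{-1/\alpha}P^{1+1/\alpha}$. Hence, if $j$ is large and $a_j\le c$,
\begin{equation}\label{bc2}
\vartheta q_j\cdot x-\tfrac12\mu_j\le u\quad\text{on }G,\qquad0\le\vartheta\le1 .
\end{equation}

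\step{Step 1. Gaining normal slope.}
Fix a large $j_0$. By \eqref{bc2} on $\{x_n=0\}$ and continuity, there is $a_{j_0}\le0$ with $u^*(q_{j_0})\le h_{j_0}$. For $j>j_0$ set $a_j=\frac12a_{j-1}+\frac14s(8h_j)$. Then $a_j\le s(8h_{j_0})\le c$. By \eqref{half}, $\osc_{S_{8h_j}}q_{j-1}\cdot x\ge Th_j$. So for large $T$, Lemma \ref{tilt}(b) applies with $k=8h_j$, and $u^*(q_j)\le h_j$ for all $j\ge j_0$. Moreover
$$\frac{a_j}{P_j}\ge-C+c\sum_{i=j_0+1}^jr_i^{1-\sigma}\ge cL(r_j)\qquad\text{for large }j .$$

\step{Step 2. Replacing $h_j$ by $\mu_j$.}
Fix a large $j$. Let $\epsilon_i=(i+2)^{-2}$, $\vartheta_0=1$ and $\vartheta_{i+1}=(1-\epsilon_i)\vartheta_i$, so that $\vartheta_i\ge\frac12$. We claim that
\begin{equation}\label{dg}
u^*(\vartheta_iq_j)\le2^{-i}h_j\qquad\text{as long as }2^{-i}h_j\ge\mu_j .
\end{equation}
This holds for $i=0$. Assume it for $i$, write $q=\vartheta_iq_j$, $h=2^{-i}h_j$, $k=h/\epsilon_i\le5h_j$, and suppose $h/2\ge\mu_j$. Let
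$$\ell=(1-\epsilon_i)q\cdot x-h/4,\qquad W=\{u<\ell\}.$$
In $W$ we have $u<(1-\epsilon_i)(u+h)$, and therefore $0<q\cdot x\le u+h<k$. By \eqref{bc2} and $b(k)<1$, it follows that $W\subset S_k\setminus\partial D$. By \eqref{half}, Lemma \ref{slab} applies with $z=q\cdot x$ and $\eta=\frac2T(k/h_j)^{1-1/p}$. It gives
$$\ell-u\le C_0(2/T)^{2/n}\big((i+2)^22^{-i}\big)^{\frac{2(p-1)}{np}}(i+2)^2\,h\le h/4$$
for $T$ large, independently of $i$ and $j$. This is \eqref{dg} for $i+1$.

Taking the last admissible $i$ in \eqref{dg}, we obtain $u(te_n)\ge cP_jL(r_j)t-2\mu_j$. Hence $u(t_je_n)\ge\mu_j$ at $t_j=CP_j^{1/\alpha}/L(r_j)$. By \eqref{om}, $\mu_j$ is comparable to $t_j\omega_{p,\alpha}(t_j)$. Since $t_j\to0$, $t_j\le Ct_{j+1}$, and $u(te_n)$ is nondecreasing, (a) follows.
\end{proof}

\section{Proof of Theorem \ref{T4}}\label{s7}

The proof of Theorem \ref{T3} applies at each $x_0\in\ov{B'_{2/3}}$, since these points stay away from $\partial B_1$. Together with Lemma \ref{lip} it gives
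\begin{equation}\label{two}
\big(c|x'-x_0'|^p-Cx_n\big)^+\le u-l_{x_0}\le C|x-x_0|\,\omega_{p,\alpha}(|x-x_0|).
\end{equation}
By Lemma \ref{glob}, it remains to show that the contact points of $l_y$ lie in $B'_{2/3}$ whenever $y=(y',t)\in B'_{1/2}\times(0,c)$.

Subtract $l_{(y',0)}$ from $u$. By \eqref{two}, $0\le u\le Ct^{1+\epsilon}$ in $B_t(y)$ for some $\epsilon=\epsilon(n,p,\alpha)>0$. Hence $|\nabla l_y|\le Ct^\epsilon$ and $|l_y|\le Ct^\epsilon$ in $\Omega$, and also $H\le-l_y(y',0)\le Ct^\epsilon$. So a contact point $z$ satisfies $u(z)\le Ct^\epsilon$. Since $y+c_*(y-z)\in\ov\Omega$, we have $z_n\le Ct$. The lower bound in \eqref{two} now gives $|z'-y'|^p\le Ct^\epsilon$. For small $t$ the boundary point $z$ is therefore within distance $1/6$ of $(y',0)$, and so lies in $B'_{2/3}$. \qed

\step{Remark.}
For $n\ge3$ one cannot replace the neighborhood of the flat boundary by all of $B_{1/2}^+$; the proof in \cite[Section 6]{SZ} also concerns a small neighborhood. Indeed, let $\varrho$ be the distance to the line $\frac14e_n+\mathbb Re_1$. For small $\epsilon>0$, the function $\varrho+\varrho^{n/2}(1+\epsilon x_1^2)$, of the type constructed in \cite{C3}, solves \eqref{MA} in $B_1^+$ for some $\lambda,\Lambda$. It is Lipschitz, and is smooth and uniformly convex on $B_1'$, but it is not differentiable on the line.

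\section{Proof of Theorem \ref{T5}}\label{s8}

By Lemma \ref{glob} it suffices to prove a uniform estimate at each boundary point. Let this point be $0$, with $\Omega\subset\{x_n>0\}$, and subtract the tangent plane of $\Phi$ at $0$. Then $0\le\Phi\le C|x|^{1+\alpha}$. By \eqref{sep}, Lemma \ref{lip} and $u\le\Phi$, the number $\kappa=-\inf u/x_n$ lies in $[0,C]$. The function $\tilde u=u+\kappa x_n\ge0$ satisfies
\begin{equation}\label{g1}
\tilde u\le\kappa x_n+C|x|^{1+\alpha},\qquad|x'|^p\le C(\tilde u+x_n)\qquad\text{in }\ov\Omega,
\end{equation}
\begin{equation}\label{g2}
\tilde u\ge c\kappa(\Phi+x_n)\ge c\kappa(|x'|^p+x_n)\qquad\text{on }\partial\Omega .
\end{equation}
Since $\partial\Omega\in C^{1,\alpha}$, \eqref{g1} implies \eqref{up} for $\tilde u$. We claim that
\begin{equation}\label{goal}
\tilde u(x)\le C|x|^{1+\delta_*}.
\end{equation}
Let $c_0$ be a small constant.

\step{Case 1.} $|x|\ge c_0\kappa^{1/\delta_*}$. Then \eqref{goal} follows from \eqref{g1}, because $\delta_*\le\alpha$.

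\step{Case 2.} $|x|=c_0\tau^{1/\delta_*}$ with $0<\tau<\kappa$. Define $R$ by $R^{p-\sigma}=\kappa^{n/2}$, so that $R^{p-1}=\kappa^N$, and let
$$v(y)=\frac{\tilde u(Ry',R^py_n)}{\kappa R^p},\qquad y_n<1 .$$
By \eqref{id}, $\lambda\le\det D^2v\le\Lambda$. By \eqref{g1} and \eqref{g2}, $v$ satisfies \eqref{H} with a constant independent of $\kappa$.

Apply \eqref{ray} with $r$ given by $\kappa r^{p-\sigma}=\tau$. Note that
$$L(r)\le r^{1-p}\le r^{-N(p-\sigma)},\qquad\sigma\le n(p-1)=2N(p-\sigma),\qquad R^p\ge c\kappa^{2N}.$$
In the original variables we therefore obtain a point $z\in\ov\Omega$ with
$$z_n=cR^pr^\sigma\ge c\tau^{2N},\qquad\tilde u(z)\le C\tau z_n,\qquad|z'|\le CR^{1-p}L(r)z_n\le C\tau^{-N}z_n .$$
Since $1/\delta_*\ge2N$, Lemma \ref{mid} applies at $x$ if $c_0$ is small. As $\alpha/\delta_*=1+N(1+\alpha)$, it gives
$$\tilde u(x)\le C\tau|x|+C(\tau^{-N}|x|)^{1+\alpha}\le C\tau|x|\le C|x|^{1+\delta_*}.$$
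This proves \eqref{goal}.

Finally, if $\Phi\equiv0$, then $\min u\le-c$ by Lemma \ref{vol}(a), with $c$ depending on $\lambda$. Thus $\kappa$ and $R$ are comparable to $1$. Corollary \ref{pt} applied to $v$ gives $\tilde u\le C|x|\omega_{p,\alpha}(|x|)$, and Lemma \ref{glob} completes the proof. \qed

\end{document}
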